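\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Fact}[Lem]{Fact}
{\theorembodyfont{\rmfamily}\newtheorem{Rem}[Lem]{Remark}}
\renewcommand{\phi}{\varphi}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{{\bf Sharply $2$- and $3$-transitive actions\\ on totally disconnected spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $\sigma$-compact locally compact group acting sharply $2$-transitively on a non-discrete totally disconnected locally compact space has a regular abelian normal subgroup, provided that its point stabilizers are unimodular. From this we derive the classification of the sharply $3$-transitive actions of $\sigma$-compact locally compact groups on infinite disconnected compact spaces, which was left open by Carette--Dreesen. The space is the projective line over a non-archimedean local field $k$, and the group is $\PGL_2(k)$, up to a twist by field automorphisms.
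\end{abstract}

\section*{Introduction}

We prove a splitting theorem for totally disconnected sharply $2$-transitive groups. It leads to the following classification.

\medskip\noindent\textbf{Theorem A}
{\em Let $G$ be a $\sigma$-compact locally compact group acting continuously and sharply $3$-transitively on an infinite disconnected compact space $X$. Then $X$ can be identified with the projective line over a non-archimedean local field $k$ in such a way that
\[G=G(k,\phi)=\{g\circ\phi_{\det g}\mid g\in\PGL_2(k)\},\]
where $\phi:k^\times\to\Aut(k)$ is a continuous map with $\phi_{ab^2}=\phi_a$ and $\phi_{a\phi_a(b)}=\phi_a\phi_b$ for all $a,b\in k^\times$. Conversely, every such pair $(k,\phi)$ gives an action of this kind.}

\medskip
Carette and Dreesen \cite{CD} proved that such a group acts on a locally finite tree with boundary $X$, and they conjectured that the groups $\PGL_2(k)$ are the only examples. Theorem A confirms this up to the twist $\phi$. The twist cannot be omitted (see \ref{Final}); for finite fields it goes back to Zassenhaus \cite{Z}. As explained in \cite{CD}, this was the last open case in the classification of the sharply $n$-transitive actions, $n\geq2$, of $\sigma$-compact locally compact groups on compact spaces.

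Trees whose boundary is a Moufang set were studied by Caprace--De Medts \cite{CDM} and Caprace--Gr\"uninger \cite{CG}. In that work a regular normal subgroup of the point stabilizer is part of the hypothesis. Abstract sharply $2$-transitive groups need not have a regular normal subgroup \cite{RST}, not even if they are point stabilizers in sharply $3$-transitive groups \cite{Tent}. The main point is therefore the next result, whose counterpart for connected spaces is due to Tits \cite{Tits}.

\medskip\noindent\textbf{Theorem B}
{\em Let $G$ be a $\sigma$-compact locally compact group acting continuously and sharply $2$-transitively on a non-discrete totally disconnected locally compact space $X$. Suppose that the stabilizer $T$ of a point is unimodular. Then
\[G=F\rtimes T,\]
where $F$ is a closed abelian normal subgroup which acts regularly on $X$.}

\medskip
The approach is modelled on Kramer and Schillewaert \cite{KS}. They decompose the stabilizer of a chamber at infinity as $TV$, with $V$ its elliptic part, by telescoping a half-apartment along an automorphism that shifts it and by cancelling translation parts in commutators. They point out that $V$ is in general too large to give a splitting. We obtain a decomposition $G=TV$ on a tree, and then telescope a compact subgroup $H\subseteq V$ instead of a half-apartment: $F=\bigcup_i t^{-i}Ht^i$. The decisive step \ref{Commutator} says that commutators of $H$ with a transitive group fall into the next smaller term of this telescope.

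\section{The set-up.}

All spaces are Hausdorff. An action is \emph{sharply $n$-transitive} if it is regular on the ordered $n$-tuples of distinct points. \emph{Local field} means non-archimedean local field, and $\Aut(k)$ is the compact group of continuous automorphisms of such a field $k$.

Let $\phi$ be as in Theorem A. Then $\phi_1=1$, and $\phi_{\det g}$ is well-defined for $g\in\PGL_2(k)$. The second condition on $\phi$ says that $G(k,\phi)$ is a subgroup of $\PGL_2(k)\rtimes\Aut(k)$. It is closed, being the graph of a continuous map. It contains $\mathrm{PSL}_2(k)$, and its stabilizer of $0$ and $\infty$ consists of the maps $x\mapsto a\phi_a(x)$, one for each $a\in k^\times$. Hence it is sharply $3$-transitive on $\PP^1(k)$. This is the converse part of Theorem A.

\begin{Fact}\label{Facts}
We rely on the following known results.

(i) If a $\sigma$-compact locally compact group acts continuously and transitively on a locally compact space, then the orbit maps are open \cite[96.8]{S}. In a totally disconnected locally compact group, every compact subgroup lies in a compact open subgroup.

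(ii) If $T$ is a closed unimodular subgroup of a locally compact group $G$, then there are a Radon measure $m\neq0$ on $G/T$ and a continuous homomorphism $\chi:G\to\mathbb R_{>0}$ with $m(gS)=\chi(g)m(S)$ for all $g\in G$ and all Borel sets $S$ \cite[VII \S2]{B}.

(iii) A regular normal subgroup of a sharply $2$-transitive group is abelian \cite{N1}.

(iv) Under the hypotheses of Theorem A, the group $G$ acts continuously and properly on a locally finite tree whose boundary is equivariantly homeomorphic to $X$ \cite[Theorem B]{CD}.

(v) An additive bijection of a commutative field which fixes $1$ and commutes with inversion is a field automorphism (Hua's theorem, \cite[Theorem 1.15]{A}).
\end{Fact}

\section{The proofs.}

Until Theorem B is proved, $G$ and $X$ satisfy its hypotheses. We name two distinct points $0,1\in X$ and let $T$ be the stabilizer of $0$. Balls are closed balls.

\begin{Lem}\label{Metric}
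There are an integer $q\geq2$, a continuous homomorphism $\chi$ from $G$ onto $q^{\ZZ}$ with $\chi(T)=q^{\ZZ}$, and an ultrametric $d$ defining the topology of $X$, such that
\[d(0,1)=1\quad\text{and}\quad d(gx,gy)=\chi(g)d(x,y).\]
Every ball of radius $q^n$ is compact and is the disjoint union of $q$ balls of radius $q^{n-1}$. Its stabilizer is compact and open, and $U=T\cap\ker\chi$ is compact.

\proof
By \ref{Facts}(i), $G$ is homeomorphic to the space of pairs of distinct points, and hence totally disconnected. Likewise $g\mapsto g1$ identifies $T$ with $X\setminus\{0\}$. Let $\vol$ be a Haar measure on $T$, and take $m$ and $\chi$ from \ref{Facts}(ii). On $X\setminus\{0\}=T$, the measure $m$ is a positive multiple of $\chi\cdot\vol$. The homomorphism $\chi$ is trivial on compact subgroups, and thus locally constant.

Put $d(g0,g1)=\chi(g)$ and $d(x,x)=0$. An element that interchanges two points is an involution and lies in $\ker\chi$. So $d$ is symmetric, $\ker\chi$ is transitive, and $\chi(T)=\chi(G)$.

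Let $C\subseteq G$ be a compact open subgroup and put $\Omega=C0$. Since $T$ is unimodular, the $m$-measure of the compact open orbit $(C\cap T)y$ is a constant multiple of $d(0,y)$, for $y\neq 0$. As $m(\Omega)<\infty$, only finitely many of these orbits in $\Omega$ have $d(0,y)>\eps$, for any given $\eps>0$. The sets
\[\Omega_\eps=\{y\in\Omega\mid d(0,y)\leq\eps\}\]
are therefore compact and open, and they form a neighborhood basis of $0$. In particular there is $s\in T$ with $\chi(s)<1$. If $E\subseteq T$ is compact and $\eps$ is small enough, then $g\Omega_\eps$ and $g^{-1}\Omega_{\chi(g)\eps}$ lie in $\Omega$ for all $g\in E$, whence
\begin{equation}\label{germ}
g\Omega_\eps=\Omega_{\chi(g)\eps}\quad\text{ for all }g\in E.
\end{equation}
Thus for small $\eps$ the nonempty compact sets $\Lambda_n=\Omega_{\chi(s)^n\eps}\setminus\Omega_{\chi(s)^{n+1}\eps}$, $n\geq0$, satisfy $\Lambda_n=s^n\Lambda_0$. If $E\subseteq U$ is compact, then $E\Lambda_n\subseteq\Lambda_n$ for large $n$ by (\ref{germ}), so $\vol(E)\leq\vol(\Lambda_n)=\vol(\Lambda_0)$. Hence the open subgroup $U\subseteq T$ has finite volume, and is compact.

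For $y\in\Lambda_0$ and $g\in T$ we have $gs^ny\in\Omega$ when $n$ is large. It follows that every element of $\chi(T)\cap(\chi(s)\eps,\eps]$ is a value of $d(0,\cdot)$ on the compact set $\Lambda_0$. There are finitely many such values, so $\chi(T)=q^\ZZ$ for some real $q>1$. The spheres $S_n=\{y\mid d(0,y)=q^n\}$ are the $U$-orbits in $X\setminus\{0\}$. By (\ref{germ}), the set $B_n=\{y\mid d(0,y)\leq q^n\}$ equals $\Omega_{q^n}$ for $n\ll0$. As $T$ permutes the $B_n$ transitively, they are all compact and open.

Let $K_n$ be the group generated by $\{g\in\ker\chi\mid g0\in B_n\}$. For $n\ll0$ it lies in a compact open subgroup containing $U$. All $K_n$ are conjugate under $T$, so each orbit $K_n0$ is relatively compact. Apart from $0$, it is a union of spheres. Suppose that $S_i\subseteq K_00$ for some $i>0$. Then $S_{n+i}\subseteq K_n0\subseteq K_00$ for all $n\leq0$, so $K_i\subseteq K_0$. By conjugation $K_{li}\subseteq K_0$ for all $l>0$, which is impossible. Thus $K_00=B_0$, and $K_0$ is the stabilizer of $B_0$. It is compact and open, and it preserves $d$. So every point of $B_0$ is a center of $B_0$, which gives the ultrametric inequality. Finally, a ball of radius $q^n$ has measure $q^nm(B_0)$. Hence it splits into $q$ balls of radius $q^{n-1}$, and $q$ is an integer.
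\qed
\end{Lem}

We call these $q$ smaller balls the \emph{children} of the given ball. The balls are the vertices of a tree on which $G$ fixes an end, and $G=TV$, where $V=\ker\chi$ is the union of the stabilizers $K_Q$ of the balls $Q$. We fix $t\in T$ with $\chi(t)=q^{-1}$. Let $O$ be the unit ball around $0$, and put $K=K_O$. The balls of radius $q^{-n}$ in $O$ are said to have \emph{level} $n$, and $K(n)\unlhd K$ is the subgroup that stabilizes each of them.

The group $V$ is regular on the pairs of points at any given distance. In particular $K_Q$ is $2$-transitive on the children of $Q$. Two points at distance less than $q^n$ are both at distance $q^n$ from some third point. Therefore the orbits of a normal subgroup of $K$ in $O$ are either points, or the balls of some fixed radius. The same holds for the orbits in $X$ of an intransitive normal subgroup of $V$.

\begin{Lem}\label{ProP}
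For some prime $p$, the group $K$ has an open normal pro-$p$ subgroup $P$ which is transitive on $O$.

\proof
The stabilizer of two distinct children $Q_1,Q_2$ of $O$ is regular on $Q_1\times Q_2$. The stabilizers of pairs of small balls in $Q_1\times Q_2$ are thus cofinal among its open subgroups, and their indices are powers of $q$. Hence every finite continuous quotient of an open subgroup of $M=K(1)$ has order prime to $q-1$.

Let $Q\subseteq O$ be a ball, and let $L$ be the group induced by $M\cap K_Q$ on the children of $Q$. It is normal in a $2$-transitive group of degree $q$. The orbits of a point stabilizer of $L$ on the other $q-1$ children have a common length, which divides both $q-1$ and $|L|$, and so equals $1$. Thus $L$ is either trivial or regular. In the second case it is elementary abelian, and $q$ is a power of a prime $p$. This case occurs because $M\neq1$. Now each $K(n)/K(n+1)$, $n\geq1$, embeds in a product of such groups $L$. So $M$ is pro-$p$.

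The orbit $M0$ is open, and hence a ball $t^iO$. Put $P=t^{-i}Mt^i$.
\qed
\end{Lem}

For $i\in\ZZ$, let $H_i$ be the group of all elements of $G$ that stabilize every ball of radius $q^{-i}$ in $X$. Put $H=H_0$. These groups are compact and normal in $V$, and they form a telescope
\[\cdots\supseteq H_{-1}\supseteq H_0\supseteq H_1\supseteq\cdots,\qquad H_i=t^iHt^{-i},\qquad\textstyle\bigcap_i H_i=1.\]

\begin{Lem}\label{Bounded}
The group $H$ is transitive on every unit ball.

\proof
We show by induction that $P$ contains an open subgroup $N\unlhd K$ whose orbits in $O$ are the balls of level $n$. For $n=0$ take $P$. Let $N$ be given for $n$. Among the open normal subgroups of $K$ in $N$ that are intransitive on $t^nO$, such as $N\cap K(n+1)$, choose a maximal one, $N'$. Let $N''/N'$ be a minimal normal subgroup of $K/N'$ contained in $N/N'$. Then $N''$ is transitive on $t^nO$, and $N''/N'$ is centralized by the normal $p$-subgroup $P/N'$.

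The stabilizer $Y$ of $t^{n+1}O$ in $N''$ is transitive on $t^{n+1}O$. The orbits of $N'$ are balls of level greater than $n$, so $N'\subseteq Y\subsetneq N''$. Now $Y$ is normalized by $P$ and by $U$, and hence by $K=PU$. Thus $Y=N'$, and $N'$ is as required for $n+1$.

It follows that $K(n)$ is transitive on $t^nO$. So the compact groups $t^{-n}K(n)t^n$ are transitive on $O$. They decrease, and their intersection is $H$. Therefore $H$ is transitive on $O$, and being normal in $V$, on every unit ball.
\qed
\end{Lem}

The counting argument in the next proof is a variant of B.~H.~Neumann's lemma on coverings by cosets \cite{N2}.

\begin{Lem}\label{Commutator}
There is a subgroup $V'\subseteq V$ which is transitive on $X$ and satisfies $[V',H]\subseteq H_1$.

\proof
For a unit ball $Q$, let $\Pi_Q$ be the set of nontrivial irreducible complex characters of $H$ that occur in its permutation representation on the children of $Q$. The group $V$ acts on the characters of $H$, with $g\Pi_Q=\Pi_{gQ}$. Since $K_Q$ is $2$-transitive on the children of $Q$, Clifford's theorem shows that $\Pi_Q$ is a single $K_Q$-orbit. Thus $\Pi=\bigcup_Q\Pi_Q$ is a single $V$-orbit.

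Suppose first that $\Pi$ is finite. The intersection of the kernels of its members is $H_1$, so $H/H_1$ is finite. The centralizer $V'$ of $H/H_1$ is a normal subgroup of finite index in $V$. It has finitely many orbits in $X$, so these are neither points nor balls. Hence $V'$ is transitive, and we are done.

It remains to rule out that $\Pi$ is infinite. In that case we claim that there is $n_0\geq1$ with
\begin{equation}\label{disjoint}
\Pi_Q\cap\Pi_{Q'}=\emptyset\quad\text{for all unit balls $Q,Q'$ at distance at least }q^{n_0}.
\end{equation}
Assume that $\Pi_Q$ meets $\Pi_{Q'}$ for one pair at distance $q^n>1$, and hence for every such pair. Give $K^n=t^{-n}Kt^n$ its Haar probability measure. The elements $g\in K^n$ with $d(O,gO)=q^n$ have measure $1-q^{-1}\geq\frac12$. Each of them satisfies $g\alpha=\alpha'$ for some $\alpha,\alpha'\in\Pi_O$. For fixed $\alpha,\alpha'$, this condition defines a set of measure at most $1/|K^n\alpha|$. So
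\[\frac12\leq\sum_{\alpha\in\Pi_O}\frac{|\Pi_O|}{|K^n\alpha|}.\]
The groups $K^n$ increase to $V$, and all orbits $V\alpha=\Pi$ are infinite. So the right side tends to $0$, which proves (\ref{disjoint}).

Let $Q$ be a unit ball at distance $q^{n_0}$ from $O$. By \ref{Bounded} and (\ref{disjoint}), for any two unit balls at distance at least $q^{n_0}$, the permutation characters of $H$ on their children have inner product $1$. Thus $H$ is transitive on the pairs consisting of one child of each. We conjugate by $t^i$, $i\geq0$. For any balls of radius $q^{-i}$ in $O$ and in $Q$, the group $H_i\subseteq H$ stabilizes both and is transitive on such pairs of children. By induction on $i$ and compactness, $H$ is transitive on $O\times Q$.

Therefore $H\cap T$ is transitive on $Q$, and so it is open in $T$. Its compact open subgroup $H_1\cap T=t(H\cap T)t^{-1}$ has the same volume, because $T$ is unimodular. Hence $H\cap T=H_1\cap T=H_2\cap T=\cdots=1$. This is a contradiction, as $T$ is not discrete.
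\qed
\end{Lem}

\noindent\emph{Proof of Theorem B.}
Let $h\in H\cap T$, and let $v\in V'$ with $V'$ as in \ref{Commutator}. The element $vhv^{-1}\in hH_1$ fixes $v0$. So $h$ stabilizes the ball of radius $q^{-1}$ around $v0$. Since $V'$ is transitive, $h\in H_1$. Thus $H\cap T=t(H\cap T)t^{-1}$, and therefore $H_i\cap T=1$ for all $i$.

The union $F=\bigcup_iH_i$ is normalized by $V$ and $t$, and hence by $G$. It is transitive by \ref{Bounded}, and $F\cap T=1$. So $F$ is regular and $G=F\rtimes T$. It is closed because $F\cap K=H$, and it is abelian by \ref{Facts}(iii).
\qed

\medskip
From now on, $G$ and $X$ are as in Theorem A. We fix three points $0,1,\infty$ and let $T$ be the stabilizer of $0$ and $\infty$. By \ref{Facts}(iv), $T$ acts properly on a line in a tree. So it has a compact open normal subgroup and is unimodular. Thus Theorem B and \ref{Metric} apply to the action of $G_\infty$ on $X\setminus\{\infty\}$, and we keep the symbols $q,\chi,U,t$. What remains is to recognize a Moufang set with abelian root groups. This is the setting of \cite{CDM,CG}, but sharpness permits a direct argument.

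We identify $X\setminus\{\infty\}$ with $F$, written additively, and put $|x|=d(0,x)$. The group $T$ acts on $F$ by automorphisms, regularly on $F\setminus\{0\}$, with $|gx|=\chi(g)|x|$. An involution $u\in T$ fixes every $x+ux$, so $u=-\mathrm{id}$. The element of $T$ with $1\mapsto-1$ has trivial square, and it follows that $-\mathrm{id}\in T$. Doubling commutes with $T$. Hence either $2F=0$, or doubling is bijective and multiplies all norms by a constant $\theta>0$.

For $a\in F\setminus\{0\}$, let $\mu_a$ be the involution that fixes $a$ and interchanges $0$ and $\infty$. Put $x^*=\mu_1(x)$. The element $\mu_1$ normalizes $T$ and its maximal compact subgroup $U$, and it commutes with $-\mathrm{id}$. Since it maps $0$ to $\infty$, it inverts $T/U\cong\ZZ$. So $|x^*|=|x|^{-1}$. The \emph{Hua map} $h_a=\mu_a\mu_1\in T$ is determined by $h_a(a^*)=a$. We also put $h_0=0$. Then $\chi(h_a)=|a|^2$, $h_1=1$, $h_{-a}=h_a$ and $h_{a^*}=h_a^{-1}=\mu_1h_a\mu_1$. From $g\mu_ag^{-1}=\mu_{ga}$ we get
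\begin{equation}\label{cov}
h_{ga}=gh_ag^{-1}h_{g1}\quad(g\in T),\qquad h_{h_x(y)}=h_xh_yh_x.
\end{equation}
Let $R$ be the ring of endomorphisms of $F$ generated by the Hua maps. By (\ref{cov}) it is normalized by $T$, and for any $\eps>0$ it is generated by the $h_a^{\pm1}$ with $0<|a|<\eps$. Finally, we write $x_b=(x^*+b)^*$ for $x\in X$ and $b\in F$. The maps $x\mapsto x_b$ form the regular normal subgroup $\mu_1F\mu_1$ of $G_0$.

The following identities are standard for Moufang sets, compare \cite{DS}.

\begin{Lem}\label{Identities}
Let $x,y,b\in F$ be nonzero, with $x+y\neq0$ and $x^*+b\neq0$. Put $\beta(x,b)=(h_xh_{x^*+b})^{-1}$. Then, for all $w\in X$,
\begin{align}
(x+w)^*-x^*&=-h_x^{-1}(w_{x^*}),\label{I1}\\
x_b&=x-h_x(b_x),\label{I2}\\
x-y&=(h_x-h_y)\bigl((x+y)^*\bigr),\label{I3}\\
h_{x+y}&=h_xh_{x^*+y^*}h_y,\label{I4}\\
(x+w)_b-x_b&=\beta(x,b)(w_{b_x}).\label{I5}
\end{align}
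Moreover, $h_x$ commutes with $h_{1+x}$, and $|x_b-x|=|x|^2|b|$ if $|x||b|<1$.

\proof
As functions of $w$, the two sides of (\ref{I1}) are elements of $G$ that agree at $0,-x,\infty$. Putting $w=b^*$ gives (\ref{I2}). Since $x_{y^*}=y_{x^*}$, this implies (\ref{I3}).

Let $g\in G$ and $z\in F$ with $gz\neq\infty$. The map $w\mapsto g(z+w)-g(z)$ lies in $G_0$. Let $D(g,z)$ be its image under the projection $G_0\to T$. Then $D$ obeys the chain rule, and $D(\mu_1,z)=-h_z^{-1}$ by (\ref{I1}). Applying $D(\cdot,y)$ to both sides of (\ref{I1}) gives $h_{x+y}=h_yh_{x^*+y^*}h_x$. By symmetry this is (\ref{I4}). The case $y=1$ of these two formulas shows that $h_x$ commutes with $h_{x^*+1}$ and with $h_{1+x}$.

The two sides of (\ref{I5}) lie in $G_0$, have the same image in $T$, and map $-b^*-x$ to $\infty$. So they are equal. If $|x||b|<1$, then $|b_x|=|b|$, and the last claim follows from (\ref{I2}).
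\qed
\end{Lem}

For $u\in U$ we put $\|u-1\|=\sup_{y\neq0}|uy-y|/|y|$.

\begin{Lem}\label{Uniform}
We have $\|h_{1+x}-1\|\leq|x|^{1/2}$ for $|x|<1$. For every $\delta>0$, the set $U(\delta)=\{u\in U\mid\|u-1\|\leq\delta\}$ is an open normal subgroup of $T$.

\proof
For $s\in q^\ZZ$, let $\lambda_u(s)$ be the maximum of $|uy-y|/s$ over $|y|=s$. Then $\lambda_{uv}\leq\max(\lambda_u,\lambda_v)$, $\lambda_{u^{-1}}=\lambda_u$, and $\lambda_{gug^{-1}}(\chi(g)s)=\lambda_u(s)$ for $g\in T$. So $U(\delta)$ is a normal subgroup. It follows from (\ref{I1}) and the ultrametric inequality that $|y^*-z^*|=|y-z|/|y|^2$ when $|y|=|z|$. Hence
\begin{equation}\label{reflect}
\lambda_{\mu_au\mu_a}(s)=\lambda_u(|a|^2/s).
\end{equation}
An element of norm $s'<s$ is a difference of two elements of norm $s$, so $\lambda_u(s')\leq(s/s')\lambda_u(s)$. Together with (\ref{reflect}), this gives
\begin{equation}\label{lip}
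\lambda_u(s')\leq\max(s/s',s'/s)\,\lambda_u(s)\quad\text{for all }s,s'.
\end{equation}

Let $0<|x||b|<1$ and $|w|=|x|$. By \ref{Identities}, both $(x+w)_b-x_b$ and $w_{b_x}$ are within $|x|^2|b|$ of $w$. So (\ref{I5}) yields $\lambda_{\beta(x,b)}(|x|)\leq|x||b|$. Now let $0<|x|=\eps<1$ and $u=h_{1+x}$. By (\ref{I4}) we have $u^{-1}=\beta(1,x)=\beta(x,1)$. Thus $\lambda_u(1)\leq\eps$ and $\lambda_u(\eps)\leq\eps$. Since $u$ commutes with $h_x$ and $\chi(h_x)=\eps^2$, we get $\lambda_u(\eps^n)\leq\eps$ for all $n\in\ZZ$. The first claim now follows from (\ref{lip}).

For $0<\eps<1$, the elements $u\in U$ with $\lambda_u(1),\lambda_u(q)\leq\eps$ form a neighborhood of the identity. Let $u$ be one of them, and let $a=g1$ with $g\in T$ and $|a|\in\{1,q\}$. Then $ua=g(1+x)$ with $|x|\leq\eps$. So $v=\mu_{ua}\mu_a=gh_{1+x}g^{-1}$ lies in $U(\eps^{1/2})$, and $\mu_au\mu_a=v^{-1}u$. By (\ref{reflect}), the set of all $s$ with $\lambda_u(s)\leq\eps^{1/2}$ is invariant under $s\mapsto1/s$ and $s\mapsto q^2/s$. It contains $1$ and $q$, so it is all of $q^\ZZ$. Hence $U(\eps^{1/2})$ is open.
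\qed
\end{Lem}

\begin{Lem}\label{Odd}
If $2F\neq0$, then $F$ is the additive group of a commutative field with identity $1$ in which $h_x(y)=x^2y$.

\proof
Choose $\delta>0$ with $\delta^{1/2}<\theta$, and put $A=U(\theta\delta)$. Let $u\in A$ and $f(a)=a-u(a^*)$. If $a$ and $a+w$ lie in the ball of radius $\delta$ around $1$, then by (\ref{I1})
\[f(a+w)-f(a)=w+uh_a^{-1}(w_{a^*}).\]
By \ref{Identities} and \ref{Uniform}, this is within $\delta^{1/2}|w|$ of $2w$. Also $|f(1)|\leq\theta\delta$. So $a\mapsto a-\frac12f(a)$ is a contraction of this ball into itself. Its fixed point $a$ satisfies $u(a^*)=a$, that is, $u=h_a$.

Thus $\mu_1$ inverts every element of $A$, and $A$ is abelian. As $A$ is normal in $T$, all $\mu_a$ invert it. So $A$ commutes with all Hua maps. The orbit $A1$ is a neighborhood of $1$. For small $a,b\neq0$ there are therefore $u,v\in A$ with $h_a(1)=(u-1)1$ and $h_b(1)=(v-1)1$. Then $h_ah_b(1)=(u-1)(v-1)1=h_bh_a(1)$, and $h_ah_b=h_bh_a$ by sharpness. Hence $R$ is commutative.

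Applied to $1+y$ and $-y$, formula (\ref{I3}) gives $h_{1+y}(1)=1+2y+h_y(1)$. So $R1=F$, and $r\mapsto r(1)$ is a bijection $R\to F$. Since $T$ normalizes $R$, we have $Rx=F$ for all $x\neq0$. Thus $R$ is a field, and we transport its multiplication to $F$. Put $c(x)=h_x(1)$, so that $x^*=x/c(x)$. For $x\neq0,-1$, formula (\ref{I3}) with $y=1$ reads
\[(x-1)\bigl(1+2x+c(x)\bigr)=\bigl(c(x)-1\bigr)(x+1).\]
This simplifies to $c(x)=x^2$, which also holds for $x=0,-1$.
\qed
\end{Lem}

\begin{Lem}\label{Even}
The conclusion of \ref{Odd} also holds if $2F=0$.

\proof
Put $h_{x,y}=h_{x+y}-h_x-h_y$. We show first that $h_{x,y}$ is biadditive. Fix $x\neq0$ and $w\in F$, and let $b\to0$. By \ref{Identities}, both $w_b$ and $w_{b_x}$ equal $w-h_w(b)+O(|b|^2)$, and similarly with $x$ or $x+w$ in place of $w$. By \ref{Uniform} we have $\|\beta(x,b)-1\|\to0$. So (\ref{I5}) becomes
\[h_{x,w}(b)=w-\beta(x,b)(w)+o(|b|).\]
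The main term is additive in $w$. Hence $E=h_{x,y+z}-h_{x,y}-h_{x,z}$ satisfies $E(b)=o(|b|)$, and $t^{-n}Et^n(b)\to0$ for every $b$ as $n\to\infty$. On the other hand, $U/U(\delta)$ is finite, so arbitrarily high powers of $t$ are central in $T/U(\delta)$. Since $E$ is a finite sum of Hua maps, $t^{-n}Et^n(b)\to E(b)$ along a subsequence. Thus $E=0$.

Put $L_x=h_{x,1}$. By (\ref{I3}) we have $h_{x,y}((x+y)^*)=0$. As $h_{y,y}=0$, this gives $h_{z,y}(z^*)=0$ for all $z\neq0$. In particular $L_y(1)=0$ and $L_{x^*}(x)=0$. By (\ref{I4}) we have $L_x=h_xL_{x^*}$. So $L_x(x)=0$, and therefore $L_x(y)=L_y(x)$. For $x,y\neq0$ it follows that
\[L_x(y)=h_xh_yL_{x^*}(y^*)=h_yh_xL_{x^*}(y^*).\]
By sharpness, $h_x$ and $h_y$ commute whenever $L_x(y)\neq0$.

Next we show that $R$ is commutative. Let $Z=\{x\mid L_x=0\}$. If $Z=F$, then $x\mapsto h_x$ is additive by (\ref{cov}). Since $h_x^2=h_{h_x(1)}$, the map $x\mapsto h_x^2$ is also additive, and so the Hua maps commute. Suppose that $Z\neq F$. The closed subgroup $Z$ contains $x^*$ along with $x\neq0$. So it is not open, and hence it is nowhere dense. Let $x\notin Z$ with $|x|<1$. The closed subgroup $\ker L_x\neq F$ is invariant under $h_x^{\pm1}$, because $h_x$ commutes with $L_x$. So it is nowhere dense as well, and by continuity $h_x$ commutes with all $h_y$. By continuity in $x$, this holds whenever $|x|<1$. Thus $R$ is commutative in both cases.

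Let $\mathfrak n$ be the nilradical of $R$. From $h_{1+x}(1)=1+h_x(1)$ and (\ref{cov}) we get $L_x^2=L_{h_x(1)}$. Moreover $L_{h_x(1)}(y)=L_y(h_x(1))=h_xL_y(1)=0$. So $L_x\in\mathfrak n$, and then $h_{x,y}\in\mathfrak n$ for all $x,y$ by (\ref{cov}). Thus $x\mapsto h_x$ is additive modulo $\mathfrak n$. Using (\ref{cov}) once more, we obtain
\[h_{r(y)}\equiv r^2h_y\pmod{\mathfrak n}\quad\text{for all }r\in R,\ y\in F.\]
If $r\in\mathfrak n$, then $h_{r(y)}$ is not invertible, and so $r(y)=0$ for all $y$. Hence $\mathfrak n=0$. So $x\mapsto h_x$ is additive and injective, and $h_{r(y)}=r^2h_y$.

This formula shows that $R$ is a field and that $|r(y)|=|r(1)||y|$. The completion $\hat R$ of $R$ for the absolute value $r\mapsto|r(1)|$ acts on $F$, and it embeds isometrically in $F$. So it is a local field of characteristic $2$, and its subfield of squares $\hat R^2$ is closed and has degree $2$. The formula $h_{r(y)}=r^2h_y$ extends to $\hat R$ by continuity. Thus $\{h_x\mid x\in F\}$ is an $\hat R^2$-subspace of $\hat R$ that contains $1$ and generates a dense subring. It must be all of $\hat R$. We define a multiplication on $F$ by $h_{xy}=h_xh_y$. Then $h_x(y)=x^2y$ by (\ref{cov}).
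\qed
\end{Lem}

\noindent\emph{Proof of Theorem A.}
Let $k$ be the field from \ref{Odd} or \ref{Even}. We have $|xy|^2=|h_xh_y(1)|=|x|^2|y|^2$, so $|\cdot|$ is an absolute value. Thus $k$ is a local field, and its one-point compactification $X$ is $\PP^1(k)$. Moreover $x^*=x^{-1}$ and $\mu_a(x)=a^2x^{-1}$.

For $a\in k^\times$, let $g_a\in T$ be the element with $g_a(1)=a$, and put $\phi_a(x)=a^{-1}g_a(x)$. Since $g_a\mu_1=\mu_ag_a$, the additive bijection $\phi_a$ commutes with inversion. So $\phi_a\in\Aut(k)$ by \ref{Facts}(v), and it depends continuously on $a$. The relations $h_bg_a=g_{ab^2}$ and $g_ag_b=g_{a\phi_a(b)}$ give the two conditions on $\phi$. As $-\mathrm{id}\in T$, we have $\phi_{-1}=1$. Therefore $G(k,\phi)$ contains $F$, $T$ and $\mu_1$, and these generate $G$. Both groups are sharply $3$-transitive, so they are equal. The converse was verified in Section~1.
\qed

\begin{Rem}\label{Final}
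Nontrivial twists exist. Let $k$ be a local field with a continuous automorphism $\gamma$ of order $2$, such as a quadratic extension of $\mathbb Q_p$. Put $\phi_a=\gamma$ if $a$ has odd valuation, and $\phi_a=1$ otherwise. The two-point stabilizer of $G(k,\phi)$ is then non-abelian, so this permutation group is not of the form $\PGL_2(k')$. The conjecture in \cite{CD} thus needs the correction made in Theorem A. The construction itself is classical, see \cite{Z,KW}.

The unimodularity assumption in Theorem B is automatic in the situation of Theorem A. It also holds if $G$ acts on a locally finite tree, continuously and properly, such that $X$ is the complement of a $G$-fixed end in the boundary: there $T$ fixes a line's two ends, and so has a compact open normal subgroup. We used the assumption in \ref{Metric} and \ref{Commutator}, and we do not know whether Theorem B is true without it.

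Finally, Theorem B says that $G$ is the affine group of a locally compact near-field. We make no attempt to classify these near-fields; for characteristic $0$ see \cite{Gr}.
\end{Rem}

\end{document}
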